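# Primes extend: a short proof of the Krause–Letz cofiltration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krause and Letz proved that, for an α-compactly stratified tensor triangulated category $\mathcal T$, the spectra of the subcategories $\mathcal T^\beta$ for $\beta\ge\alpha$ all have the same points, and their topologies increase to that of $\operatorname{Spc}(\mathcal T)$. We deduce this in a few lines from one fact: for uncountable $\beta$, a prime or radical ideal of $\mathcal T^\beta$ generates a prime or radical ideal of $\mathcal T$. We prove that fact by a telescope argument. The proof needs no frame theory, and it removes the hypothesis that points are locally closed.

## 1. Introduction

### Setting

Let $\mathcal T$ be a tensor triangulated category with coproducts. The tensor product is symmetric monoidal, and it is exact and preserves coproducts in each variable. As usual, the isomorphism $\Sigma X\otimes Y\cong\Sigma(X\otimes Y)$ is natural in $X$ and $Y$. We assume neither rigidity nor an enhancement.

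The letters $\alpha,\beta$ denote regular cardinals, and $\mathcal T^\alpha$ is Neeman's subcategory of α-compact objects [Nee]. We write $\operatorname{loc}(\mathcal X)$ for the localizing subcategory generated by $\mathcal X$. We call $\mathcal T$ *α-compactly generated* if $\mathcal T=\operatorname{loc}(\mathcal X)$ for a set $\mathcal X\subseteq\mathcal T^\alpha$, and $\mathcal T^\alpha$ contains $\mathbf 1$ and is closed under $\otimes$. The tensor condition is implicit in [KL], where it is needed to define the spectrum of $\mathcal T^\alpha$.

An *ideal* of $\mathcal T$ is a localizing tensor ideal. An *ideal* of $\mathcal T^\beta$ is a thick tensor ideal closed under coproducts of fewer than $\beta$ objects. In either category, an ideal $\mathcal I$ is

- *radical* if $X\otimes X\in\mathcal I$ implies $X\in\mathcal I$;
- *prime* if $\mathbf 1\notin\mathcal I$, and $X\otimes Y\in\mathcal I$ implies $X\in\mathcal I$ or $Y\in\mathcal I$.

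Let $\operatorname{rad}(\mathcal X)$ be the smallest radical ideal containing $\mathcal X$. The spaces $\operatorname{Spc}(\mathcal T)$ and $\operatorname{Spc}^\beta(\mathcal T^\beta)$ consist of the primes, with basic open sets $U(X)=\{\mathcal P: X\notin\mathcal P\}$. The category has *enough primes* if every radical ideal is an intersection of primes. Equivalently, $\mathcal I\mapsto\bigcup_{X\in\mathcal I}U(X)$ is a bijection from radical ideals to open sets. Section 2 checks that these definitions agree with those of [KL]. There are restriction maps
$$r_\beta\colon \operatorname{Spc}(\mathcal T)\to\operatorname{Spc}^\beta(\mathcal T^\beta),\qquad \mathcal P\mapsto\mathcal P\cap\mathcal T^\beta .$$

Krause and Letz [KL, Definition 6.5] call $\mathcal T$ *α-compactly stratified* if its ideals form a set and the following hold.

- (CS1) $\mathcal T$ is α-compactly generated.
- (CS2) $\mathcal T$ has enough primes.
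- (CS3) $\operatorname{rad}(X\otimes Y)=\operatorname{rad}(X)\cap\operatorname{rad}(Y)$ for all $X,Y\in\mathcal T$.
- (CS4) $r_\alpha$ is bijective.
- (CS5) Every point of $\operatorname{Spc}^\alpha(\mathcal T^\alpha)$ is locally closed.

### The theorem

**Theorem A.** *Suppose that $\mathcal T$ is α-compactly generated and $r_\alpha$ is bijective. Let $\beta$ range over the regular cardinals $\ge\alpha$.*

1. *Each $r_\beta$ is a continuous bijection. Transported to the set $\operatorname{Spc}(\mathcal T)$, the topology of $\operatorname{Spc}^\beta(\mathcal T^\beta)$ becomes finer as $\beta$ increases.*
2. *The map $r_\beta$ is a homeomorphism for all sufficiently large $\beta$.*
3. *If $\mathcal T$ has enough primes, then so does each $\mathcal T^\beta$. Thus the open sets of $\operatorname{Spc}^\beta(\mathcal T^\beta)$ parametrize the radical ideals of $\mathcal T^\beta$.*
4. *If $\mathcal T$ is α-compactly stratified, then it is β-compactly stratified.*

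### Previous work

For α-compactly stratified $\mathcal T$, Theorem A is due to Krause and Letz. Parts (1)–(3) are their main theorem, the cofiltration $\operatorname{Spc}(\mathcal T)=\bigcap_\beta\operatorname{Spc}^\beta(\mathcal T^\beta)$. Part (4) is [KL, Theorem 6.6]. Their proof, which builds on Balmer [Bal] and Kock–Pitsch [KP], is the only one I know.

That proof has two stages. The first establishes that extension of radical ideals gives injective morphisms of spatial frames [KL, (6.2), Lemmas 6.3 and 6.4]. The second compares the points of three nested spatial frames, using the specialization order, "honest" points and restriction to open subspaces [KL, Lemmas 4.1 and 4.2, Proposition 4.3]. The second stage depends on (CS2) and (CS5).

### What is new

We replace both stages by one statement, which has no stratification hypothesis.

**Theorem B.** *Let $\beta$ be uncountable and let $\mathcal T$ be β-compactly generated. If $\mathcal I$ is a prime (respectively radical) ideal of $\mathcal T^\beta$, then $\operatorname{loc}(\mathcal I)$ is a prime (respectively radical) ideal of $\mathcal T$, and $\operatorname{loc}(\mathcal I)\cap\mathcal T^\beta=\mathcal I$.*

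So $r_\beta$ is always surjective for $\beta>\alpha$, and it is plainly injective when $r_\alpha$ is. This gives the bijection, with the explicit inverse $\mathcal Q\mapsto\operatorname{loc}(\mathcal Q)$. It also shows that parts (1) and (2) need only (CS1) and (CS4).

Section 3 deduces Theorem A, and Section 4 proves Theorem B. No result of [KL] is used. Section 5 compares the two proofs.

## 2. Preliminaries

### Results we quote

Let $\mathcal T$ be α-compactly generated and let $\beta\ge\alpha$. We use the same background on well-generated categories as [KL].

**(W1)** The category $\mathcal T^\beta$ is essentially small. It is the smallest thick subcategory that contains $\mathcal T^\alpha$ and is closed under coproducts of fewer than $\beta$ objects. Moreover $\mathcal T=\bigcup_\beta\mathcal T^\beta$ [Nee, Lemma 4.4.5, Proposition 8.4.2]. It follows that $\mathcal T^\beta$ is closed under $\otimes$, so $\mathcal T$ is β-compactly generated.

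**(W2)** Every map $C\to\coprod X_i$ with $C\in\mathcal T^\beta$ factors through a coproduct of maps $C_i\to X_i$, where all $C_i$ lie in $\mathcal T^\beta$ and fewer than $\beta$ are nonzero. This is part of the definition of $\mathcal T^\beta$ [Nee, §§3.3, 4.1, 4.2].

**(W3)** (Neeman's localization theorem [Nee, Theorems 1.14 and 4.4.9].) Let $\beta$ be uncountable. Let $\mathcal I\subseteq\mathcal T^\beta$ be thick and closed under coproducts of fewer than $\beta$ objects, and put $\mathcal L=\operatorname{loc}(\mathcal I)$. Then $\mathcal L\cap\mathcal T^\beta=\mathcal I$. The functor $\mathcal T\to\mathcal T/\mathcal L$ preserves coproducts and induces an equivalence $\mathcal T^\beta/\mathcal I\simeq(\mathcal T/\mathcal L)^\beta$. This subcategory generates $\mathcal T/\mathcal L$.

For the case $\beta=\aleph_0$ of Theorem A(3), we also use a standard consequence of Zorn's lemma: in an essentially small tensor triangulated category, every radical thick tensor ideal is an intersection of primes [Bal, Lemma 4.2].

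### Agreement with the definitions of [KL]

In [KL], the points of the spectrum are the prime elements of the lattice of radical ideals. These are the proper radical ideals $\mathcal P$ such that $\mathcal I\cap\mathcal J\subseteq\mathcal P$ implies $\mathcal I\subseteq\mathcal P$ or $\mathcal J\subseteq\mathcal P$. They are exactly our primes, by the usual ideal-quotient argument (compare [KP], and [LZ, §2.1] for an abstract version). We recall it; it works in both $\mathcal T$ and $\mathcal T^\beta$.

If $\mathcal I$ is a radical ideal, so is $\{Z: Z\otimes W\in\mathcal I\}$ for each object $W$. Applying this twice to $\mathcal I=\operatorname{rad}(X\otimes Y)$ gives $\operatorname{rad}(X)\otimes\operatorname{rad}(Y)\subseteq\mathcal I$. Any $Z\in\operatorname{rad}(X)\cap\operatorname{rad}(Y)$ therefore has $Z\otimes Z\in\mathcal I$, so $Z\in\mathcal I$. Thus the identity in (CS3) always holds, and prime elements are prime ideals. The converse follows from $\mathcal I\otimes\mathcal J\subseteq\mathcal I\cap\mathcal J$.

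The open sets in [KL] are the sets $\{\mathcal P:\mathcal I\not\subseteq\mathcal P\}=\bigcup_{X\in\mathcal I}U(X)$, and "spatial" means having enough primes. Their map of spectra is induced by sending a radical ideal $\mathcal I$ of $\mathcal T^\beta$ to $\operatorname{rad}(\mathcal I)\subseteq\mathcal T$. That map is $r_\beta$, because $\operatorname{rad}(\mathcal I)\subseteq\mathcal P$ if and only if $\mathcal I\subseteq\mathcal P\cap\mathcal T^\beta$.

## 3. Proof of Theorem A

(1) The map $r_\alpha$ is bijective by hypothesis. Let $\beta>\alpha$, so that $\beta$ is uncountable. Then $r_\beta$ is surjective by Theorem B, and it is injective because $r_\alpha$ factors through it. The transported topology has the basis $\{U(X):X\in\mathcal T^\beta\}$. This basis consists of open sets of $\operatorname{Spc}(\mathcal T)$ and grows with $\beta$.

(2) Since $r_\alpha$ is bijective, $\operatorname{Spc}(\mathcal T)$ is a set, so its basic open sets form a set. Choose an object $X$ representing each of them. By (W1), the chosen objects all lie in $\mathcal T^\beta$ once $\beta$ is large enough.

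(3) The case $\beta=\aleph_0$ is Balmer's lemma. Otherwise let $\mathcal I$ be a radical ideal of $\mathcal T^\beta$. By Theorem B, $\operatorname{loc}(\mathcal I)$ is radical, hence an intersection of primes $\mathcal P_j$. So $\mathcal I=\operatorname{loc}(\mathcal I)\cap\mathcal T^\beta=\bigcap_j r_\beta(\mathcal P_j)$.

(4) For $\beta$, condition (CS1) follows from (W1), and (CS4) from (1). Condition (CS5) also follows from (1), since a locally closed point stays locally closed in a finer topology. The other conditions do not involve the cardinal. ∎

## 4. Proof of Theorem B

In this section $\beta$ is uncountable, $\mathcal T$ is β-compactly generated, and $\mathcal K=\mathcal T^\beta$. We show that if $\mathcal T$ has zero divisors then so does $\mathcal K$, and we apply this to a quotient of $\mathcal T$.

The method is to build a countable chain and take its homotopy colimit. The same device shows that kernels of coproduct-preserving functors are well generated [Kra, §§7.4–7.5]. Here we use it in two variables.

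The first lemma is a standard property of well-generated categories (compare [Kra, §§6.10, 7.4]) and does not involve the tensor product. We include a direct proof for completeness.

**Lemma 1.** *Let $F\colon\mathcal T\to\mathcal T$ be exact and preserve coproducts, and let $C\in\mathcal K$.*

*(a) Every map $c\colon C\to FX$ factors through $Fa$ for some $a\colon A\to X$ with $A\in\mathcal K$.*

*(b) Suppose that $A\in\mathcal K$, and that $a\colon A\to X$ and $c\colon C\to FA$ satisfy $Fa\circ c=0$. Then $a$ factors through a map $f\colon A\to A'$ in $\mathcal K$ with $Ff\circ c=0$.*

*Proof.* (a) Let $\mathcal S$ be the class of objects $X$ for which (a) holds for all $C$ and $c$. It contains $\mathcal K$ and is closed under shifts. By (W2) it is closed under coproducts.

Call $Z$ *good* if the cone of every map from an object of $\mathcal K$ to $Z$ lies in $\mathcal S$. The good objects lie in $\mathcal S$, include $\mathcal K$, and are closed under shifts. Since $\mathcal T=\operatorname{loc}(\mathcal K)$, it suffices to show that they are closed under extensions and coproducts. We use the following observation.

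> (∗) If $Z\to X\xrightarrow{v}Y\to\Sigma Z$ is exact, $Z$ is good and $Y\in\mathcal S$, then $X\in\mathcal S$.

To prove it, take $c\colon C\to FX$ and write $Fv\circ c=Fa\circ d$ with $a\colon A\to Y$ and $A\in\mathcal K$. Let $E$ be the fibre of $(v,-a)\colon X\oplus A\to Y$. Then $(c,d)$ lifts to $FE$. By the octahedral axiom, $E$ is the cone of a map $\Sigma^{-1}A\to Z$, so $E\in\mathcal S$. Hence $c$ factors through $F(A'\to E\to X)$ for some $A'\in\mathcal K$.

Now let $u\colon A\to Z$ with $A\in\mathcal K$. If $Z$ is an extension $Z'\to Z\to Z''$ of good objects, the octahedral axiom gives a triangle
$$Z'\to\operatorname{cone}(u)\to\operatorname{cone}(A\to Z'').$$
If $Z=\coprod Z_i$ with all $Z_i$ good, factor $u$ through $\coprod A_i$ as in (W2). The octahedral axiom gives a triangle
$$\operatorname{cone}\bigl(A\to\textstyle\coprod A_i\bigr)\to\operatorname{cone}(u)\to\coprod\operatorname{cone}(A_i\to Z_i),$$
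whose first term lies in $\mathcal K$. In both cases (∗) shows that $\operatorname{cone}(u)\in\mathcal S$, so $Z$ is good.

(b) Let $E\to A$ be the fibre of $a$. Then $c$ lifts to $FE$. By (a), it lifts further to $FD$ for some $D\to E$ with $D\in\mathcal K$. Take for $f$ the map from $A$ to the cone of $D\to E\to A$. ∎

**Lemma 2.** *Let $A$ and $B$ be the homotopy colimits of sequences $f_n\colon A_n\to A_{n+1}$ and $g_n\colon B_n\to B_{n+1}$, for $n\ge0$. If $f_n\otimes g_n=0$ for all $n$, then $A\otimes B=0$.*

*Proof.* Put $M=\coprod A_n$ and $N=\coprod B_n$, with shift endomorphisms $s$ and $t$ given by the $f_n$ and $g_n$. By definition, $A=\operatorname{cone}(1-s)$ and $B=\operatorname{cone}(1-t)$.

On the summand $A_m\otimes B_n$ of $M\otimes N$, the map $(s\otimes t)^k$ vanishes for $k>|m-n|$, because it factors through $f_j\otimes g_j$ with $j=\max(m,n)$. Hence $1-s\otimes t$ is invertible. Its inverse is $\sum_{k\ge0}(s\otimes t)^k$, which is a finite sum on each summand.

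Consecutive maps in a triangle compose to zero, so $(s,s,1_A)$ is an endomorphism of the triangle $M\xrightarrow{1-s}M\to A\to\Sigma M$. Tensor this endomorphism with $t$ and subtract the result from the identity. We obtain the endomorphism
$$\bigl(1-s\otimes t,\ \ 1-s\otimes t,\ \ 1_A\otimes(1-t)\bigr)$$
of the exact triangle $M\otimes N\to M\otimes N\to A\otimes N\to\Sigma(M\otimes N)$. The first two components are invertible, so the third is too. Its cone $A\otimes B$ is therefore zero. ∎

**Proposition 3.** *If $X,Y\in\mathcal T$ are nonzero and $X\otimes Y=0$, then there are nonzero $A,B\in\mathcal K$ with $A\otimes B=0$. If $X=Y$, we may take $A=B$.*

*Proof.* Since $\mathcal K$ generates $\mathcal T$, there are nonzero maps $a_0\colon A_0\to X$ and $b_0\colon B_0\to Y$ with $A_0,B_0\in\mathcal K$.

Suppose given $a_n\colon A_n\to X$ and $b_n\colon B_n\to Y$ with $A_n,B_n\in\mathcal K$. Then $a_n\otimes b_n=0$, since its target is zero. Apply Lemma 1(b) twice, with $C=A_n\otimes B_n$.

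- Taking $F=-\otimes Y$ and $c=1\otimes b_n$ gives $a_n=a_{n+1}f_n$, where $f_n\colon A_n\to A_{n+1}$ is a map in $\mathcal K$ with $f_n\otimes b_n=0$.
- Taking $F=A_{n+1}\otimes-$ and $c=f_n\otimes1$ gives $b_n=b_{n+1}g_n$, where $g_n\colon B_n\to B_{n+1}$ is a map in $\mathcal K$ with $f_n\otimes g_n=0$.

Let $A$ and $B$ be the homotopy colimits of the resulting sequences. They lie in $\mathcal K$ because $\beta$ is uncountable. They are nonzero because the compatible families $(a_n)$ and $(b_n)$ factor through them. Lemma 2 gives $A\otimes B=0$.

If $X=Y$, start with $a_0=b_0$ and keep the two sequences equal as follows. After each step, replace both $A_{n+1}$ and $B_{n+1}$ by the cone of $(f_n,-g_n)\colon A_n\to A_{n+1}\oplus B_{n+1}$. The map $(a_{n+1},b_{n+1})$ factors through this cone, since $a_n=b_n$. The maps $f_n$ and $g_n$ induce the same map $h$ into the cone, and $h\otimes h$ factors through $f_n\otimes g_n=0$. ∎

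**Proof of Theorem B.** Put $\mathcal L=\operatorname{loc}(\mathcal I)$. This is an ideal, because $\mathcal I\otimes\mathcal K\subseteq\mathcal I$ and $\mathcal K$ generates $\mathcal T$. So $\mathcal T/\mathcal L$ inherits the tensor product. By (W3), we have $\mathcal L\cap\mathcal K=\mathcal I$, the quotient $\mathcal T/\mathcal L$ is β-compactly generated, and $(\mathcal T/\mathcal L)^\beta\simeq\mathcal K/\mathcal I$.

If $\mathcal I$ is prime, then $\mathcal K/\mathcal I$ is nonzero and has no nonzero objects $A,B$ with $A\otimes B=0$. By Proposition 3 the same holds for $\mathcal T/\mathcal L$, so $\mathcal L$ is prime.

If $\mathcal I$ is radical, then $\mathcal K/\mathcal I$ has no nonzero object $A$ with $A\otimes A=0$. By Proposition 3 the same holds for $\mathcal T/\mathcal L$, so $\mathcal L$ is radical. ∎

## 5. Comparison with the original proof

The proofs above do not depend on this section.

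**The original proof also needs a conclusion of Section 4.** It uses the identity
$$\operatorname{rad}(\mathcal I)\cap\mathcal T^\beta=\mathcal I\qquad\text{for radical ideals }\mathcal I\text{ of }\mathcal T^\beta,\tag{†}$$
where the radical is formed in $\mathcal T$, to know that extension of radical ideals is injective. In [KL, (6.2)] this type of identity is stated after the localization theorem, without a separate argument. The localization theorem gives (†) with $\operatorname{loc}$ in place of $\operatorname{rad}$, and the two can differ.

For example, take $p$-local spectra, $\beta=\aleph_0$ and $\mathcal I=0$. This ideal is prime, by the Künneth formula for mod $p$ homology. But $\operatorname{loc}(0)=0$ is not radical, because the Brown–Comenetz dual of the sphere is nonzero and has zero smash square [HP, §7]. In particular, Theorem B fails for $\beta=\aleph_0$.

For uncountable $\beta$, the radical half of Theorem B proves (†). The same argument gives the prime half, and that makes the whole frame-theoretic stage of [KL] unnecessary. Our proof never needs (†) for $\beta=\aleph_0$.

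**If (†) is granted, one paragraph suffices.** Assume (†), as in [KL], together with (CS1)–(CS5). Then Section 4 can be omitted as well. By (†) and (CS2), every radical ideal of $\mathcal T^\beta$ is an intersection of primes of the form $r_\beta(\mathcal P)$. This is part (3). The only other use of Theorem B in Section 3 was the surjectivity of $r_\beta$, which can be seen as follows.

Let $\mathcal Q$ be a prime of $\mathcal T^\beta$, and put $\mathcal Q_0=\mathcal Q\cap\mathcal T^\alpha$ and $\mathcal P=r_\alpha^{-1}(\mathcal Q_0)$. The closure of the point $\mathcal Q_0$ consists of the primes containing it. So (CS5) gives $A\in\mathcal T^\alpha\setminus\mathcal Q_0$ such that $\mathcal Q_0$ is the only prime of $\mathcal T^\alpha$ that contains $\mathcal Q_0$ and omits $A$. For any $X\in\mathcal T^\beta\setminus\mathcal Q$, such as $X=\mathbf 1$, we have $X\otimes A\notin\mathcal Q$. Hence some prime of $\mathcal T$ contains $\mathcal Q$ and omits $X\otimes A$. This prime restricts to $\mathcal Q_0$, so it equals $\mathcal P$. Thus $\mathcal Q\subseteq\mathcal P$ and $X\notin\mathcal P$, which shows that $r_\beta(\mathcal P)=\mathcal Q$.

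This paragraph is a tensor triangular form of a known fact from general topology: a refinement of a sober topology with locally closed points is again sober. See [Hof] for background on these two conditions.
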